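\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\AD}{\overline{\Delta}}
\newcommand{\pr}{\mathrm{pr}}

\title{A short proof of the uniqueness of\\ Lagrangian spheres in $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $\sigma$ be a round area form on $S^2$, and equip
$X=S^2\times S^2$ with the symplectic form $\omega=\sigma\oplus\sigma$.
The basic example of a Lagrangian sphere in $X$ is the antidiagonal
$\AD=\{(x,-x)\mid x\in S^2\}$. We give a short proof of the theorem of
R. Hind \cite{hind} that, up to Hamiltonian isotopy, there is no other.

\begin{theorem}\label{main}
For every embedded Lagrangian sphere $L\subset X$ there is a Hamiltonian
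diffeomorphism $\phi$ of $X$ with $\phi(L)=\AD$.
\end{theorem}

Put $A=[\mathrm{point}\times S^2]$ and $B=[S^2\times\mathrm{point}]$.
The normal bundle of $L$ is its cotangent bundle, so $L\cdot L=-2$.
As $(aA+bB)^2=2ab$, we can and do orient $L$ so that $[L]=B-A$. In
particular $A\cdot L=1$.

Hind's proof stretches the neck around $L$. It uses the compactness and
index theorems of symplectic field theory, together with an analysis of
finite energy planes in $T^*S^2$, to make both of Gromov's foliations of
$X$ transverse to $L$. T.-J. Li and W. Wu gave a second proof in
\cite[Section 6.1]{lw}. They perform a symplectic cut, which trades $L$
for a symplectic $(-2)$-sphere in a new closed manifold. One then has to
recognize this manifold, appeal to the uniqueness theorems for
symplectic forms on ruled surfaces (see \cite{lm}) and for symplectic
$(-2)$-spheres in them, and undo the cut by a symplectic sum. The two
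techniques have recently been combined to treat Lagrangian pinwheels
\cite{abh}. The proof below involves no punctured curves, no surgery and
no classification theorem. It needs one almost-complex structure, which
does not have to be generic, and one foliation by closed holomorphic
spheres.

There are two steps. First we rotate the standard complex structure of
$X$ to an almost-complex structure $J$ for which $L$ itself is
holomorphic, and which is still tamed by $\omega$ at every point outside
$L$. The $J$-holomorphic spheres in the class $A$ cannot degenerate, and
by positivity of intersections they are the fibers of a fibration having
$L$ as a section. Second, we identify this fibration with the standard
one and dilate each fiber away from the section. A direct computation
shows that for a large dilation the line segment from the given
symplectic form to the dilated standard form consists of symplectic
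forms. Moser's method then finishes the proof.

The closest antecedent of the first step is the work of Y. Eliashberg
and L. Polterovich \cite{ep}, see also \cite[Lemma 2.1]{hi}. They perturb
the symplectic form so that a Lagrangian surface becomes symplectic, and
use holomorphic curves to show that it is smoothly unknotted. We borrow
their perturbation, but use it only to apply Gromov compactness. The
fibers remain nonnegative for the unperturbed form, and this is what
allows a Hamiltonian conclusion. The rotation is a pointwise version of
the familiar hyperk\"ahler rotation. The dilation is an explicit
substitute for the usual combination of Thurston's trick of adding a
form from the base with inflation along a section, as in \cite{lm}. The
final appeal to Moser's method and to Gromov's description of the
symplectomorphism group follows \cite[Section 5]{hind}.

Section 2 lists the classical facts about holomorphic spheres that we
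quote. The computation with dilations is in section 3 and the fibration
is constructed in section 4. We put the two together in section 5.

\section{Holomorphic spheres in $S^2\times S^2$}

All almost-complex structures are smooth. A $2$-form $\Omega$ tames $J$
if $\Omega(v,Jv)>0$ for all $v\neq0$. The first two theorems are due to
M. Gromov \cite{gr}; see also Sections 9.4, 9.5 and 5.3 of \cite{ms}.

\begin{theorem}\label{gromov}
(i) If $J$ is tamed by $\omega$, then every point of $X$ lies on a
$J$-holomorphic sphere in the class $A$.

(ii) The group of symplectomorphisms of $(X,\omega)$ acting trivially on
homology is path connected. As $H^1(X;\mathbb{R})=0$, its elements are
therefore Hamiltonian.
\end{theorem}

\begin{theorem}\label{compact}
Suppose that $J_n\to J$ in $C^\infty$ and that $J$ is tamed by some
symplectic form on $X$. If for each $n$ the point $m\in X$ lies on a
$J_n$-holomorphic sphere in the class $A$, then there are finitely many
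nonconstant $J$-holomorphic spheres whose classes add up to $A$ and one
of which passes through $m$.
\end{theorem}

The next theorem holds for an arbitrary $J$ on a $4$-manifold. Parts (i)
and (ii) are positivity of intersections and the adjunction inequality,
see \cite{md} or \cite[Section 2.6]{ms}. Part (iii) is the standard
consequence of automatic transversality, see \cite{hls} and
\cite[Chapter 2]{wendl}.

\begin{theorem}\label{four}
(i) Two distinct embedded $J$-holomorphic spheres with intersection
number $0$ are disjoint. If the intersection number is $1$, they meet in
exactly one point, transversally.

(ii) If a nonconstant $J$-holomorphic sphere in a class $C$ is not a
multiple cover, then $C\cdot C\ge c_1(C)-2$, with equality exactly when
it is embedded.

(iii) Let $F$ be an embedded $J$-holomorphic sphere with $F\cdot F=0$,
and let $D$ be the open unit disk. There is a diffeomorphism from
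$D\times S^2$ onto a neighborhood of $F$ which is $J$-holomorphic on each
sphere $\{d\}\times S^2$ and takes $\{0\}\times S^2$ onto $F$.
\end{theorem}

\section{Dilations of $S^2\times S^2$}

Let $\pr:X\to S^2$ be the first projection. For $\lambda\ge1$ let
$\delta_\lambda$ be the diffeomorphism of $X$ which acts on each fiber
$\{x\}\times S^2$ by the M\"obius transformation fixing $x$ and $-x$ and
having derivative $\lambda$ at $-x$. It fixes $\AD$ and commutes with the
diagonal action of $SO(3)$. We set
$\omega_\lambda=\delta_\lambda^*\omega$, and begin by computing this
form.

Identify $S^2$ with $\C\cup\{\infty\}$ so that the antipodal map is
$z\mapsto-1/\bar z$ and, after scaling,
$\sigma=\frac i2(1+|z|^2)^{-2}dz\wedge d\bar z$. Then
$\omega(A)=\omega(B)=\pi$. On the first factor of $X$ we use the
coordinate $z$. On the second we use $w=-1/z'$, where $z'$ is the standard
coordinate. The form $\sigma$ has the same expression in $w$, and
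$\AD=\{w=\bar z\}$. Now replace $w$ by
$$p=\frac{w-\bar z}{1+zw},\qquad\mbox{so that}\qquad
w=\frac{p+\bar z}{1-zp}.$$
On each fiber this change of coordinate is a rotation. In the coordinates
$(z,p)$ the antidiagonal is $\{p=0\}$, the diagonal is $\{p=\infty\}$,
and $\delta_\lambda(z,p)=(z,\lambda p)$. At a point $(x,y)$ the quantity
$r=|p|$ is the tangent of half the angle between $y$ and $-x$, so it
defines an $SO(3)$-invariant function $r:X\to[0,\infty]$.

Write $z=z_1+iz_2$, $p=p_1+ip_2$, $\alpha=dz_1\wedge dz_2$ and
$\beta=dp_1\wedge dp_2$. We call a $2$-form {\it mixed} if it is a
combination of the $dz_j\wedge dp_k$. The wedge product of a mixed form
with $\alpha$ or $\beta$ is zero. Put
$$q=\lambda p,\qquad \kappa=\frac{\lambda}{1+|q|^2},\qquad
\mbox{and note that}\quad r\kappa=\frac{|q|}{1+|q|^2}\le\frac12 .$$
At points with $z=0$ we have $\delta_\lambda^*w=q$ and
$\delta_\lambda^*dw=\lambda\,dp+d\bar z+q^2dz$. Substituting this into
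$\omega$ gives, at these points,
\begin{equation}\label{model}
\omega_\lambda=\frac{2|q|^2}{1+|q|^2}\,\alpha+\kappa^2\beta+\kappa\mu,
\qquad
\mu=\frac{\mathrm{Im}\,(dz\wedge dp+\bar q^{\,2}\,d\bar z\wedge dp)}{1+|q|^2}.
\end{equation}
The form $\mu$ is mixed, with coefficients bounded independently of $q$.
Its value at $q=0$ is $\mu_0=dz_1\wedge dp_2+dz_2\wedge dp_1$, and we have
\begin{equation}\label{wedges}
\mu_0\wedge\mu=\frac{2}{1+|q|^2}\,\alpha\wedge\beta,\qquad
\omega_\lambda^2=2\kappa^2\,\alpha\wedge\beta .
\end{equation}

\begin{lemma}\label{dilate}
Let $\tau$ be a symplectic form on $X$ such that

(a) at points of $\AD$ we have $\tau(u,v)=\omega(u,v)$ for all
$u\in T\AD$ and $v\in TX$;

(b) at points outside $\AD$ the form $\tau$ is positive on the fibers of
$\pr$.

\noindent
If $\lambda$ is sufficiently large, then
$\tau_t=(1-t)\tau+t\omega_\lambda$ is symplectic for all $t\in[0,1]$.
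\end{lemma}

{\bf Proof} We first find an $r_0>0$ such that $\tau_t^2>0$ on
$\{r\le r_0\}$ for all $t$ and all $\lambda$. Any point can be moved into
the fiber $\{z=0\}$ by some $R\in SO(3)$, and the forms $R^*\tau$ satisfy
(a) and (b) and are uniformly bounded in $C^2$. It is therefore enough to
work at points with $z=0$ and $r\le1$. The constants below depend only on
this $C^2$ bound, and not on $\lambda$.

Consider the closed form $e=\tau-\omega$. By (a) we have
$e(\p_{z_j},\cdot)=0$ along $\{p=0\}$, for all $z$. Since $de=0$, it
follows that along $\{p=0\}$ also
$$\p_{p_k}\,e(\p_{z_1},\p_{z_2})
=\p_{z_2}\,e(\p_{z_1},\p_{p_k})-\p_{z_1}\,e(\p_{z_2},\p_{p_k})=0 .$$
So the mixed part of $e$ is $O(r)$ and its coefficient of $\alpha$ is
$O(r^2)$. Adding $\omega$, which is given by (\ref{model}) with
$\lambda=1$, we get
$$\tau=a\alpha+b\beta+\mu_0+\nu,$$
where $a=O(r^2)$, $b=O(1)$, and $\nu$ is mixed and $O(r)$. Moreover
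$b\ge0$ by (b). Hence $\tau^2=(2+O(r))\,\alpha\wedge\beta$ and
$$\tau\wedge\omega_\lambda
=\frac{2b|q|^2}{1+|q|^2}\,\alpha\wedge\beta+\kappa\,\mu_0\wedge\mu
+a\kappa^2\,\alpha\wedge\beta+\kappa\,\nu\wedge\mu .$$
The first two terms on the right are nonnegative. The last two are
$O(r\kappa)$, because $r^2\kappa^2\le r\kappa$. We can thus choose $r_0$,
independent of $\lambda$, such that
$$\tau^2\ge\alpha\wedge\beta\qquad\mbox{and}\qquad
\tau\wedge\omega_\lambda\ge-\kappa\,\alpha\wedge\beta
\qquad\mbox{for } r\le r_0 .$$
Together with (\ref{wedges}) this gives, for $r\le r_0$,
$$\frac{\tau_t^2}{\alpha\wedge\beta}\ \ge\
(1-t)^2-2(1-t)t\kappa+2t^2\kappa^2=(1-t-t\kappa)^2+t^2\kappa^2>0 .$$

It remains to treat the compact set $\{r\ge r_0\}$. In the fiber
coordinate $1/p$ the map $\delta_\lambda$ is multiplication by
$1/\lambda$. So on this set it converges in $C^1$ to the map
$(x,y)\mapsto(x,x)$ as $\lambda\to\infty$, and $\omega_\lambda$ converges
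uniformly to $2\,\pr^*\sigma$. By (b) we have $\tau\wedge\pr^*\sigma>0$
there, and hence $\tau\wedge\omega_\lambda>0$ for large $\lambda$. The
forms $\tau^2$ and $\omega_\lambda^2$ are positive on all of $X$, as they
never vanish and are positive near $\AD$. Thus $\tau_t^2>0$ on
$\{r\ge r_0\}$ as well. \qed

\section{Rotating the complex structure}

Let $I$ be the product complex structure on $X$ and $g$ the product
metric, so that $\omega(u,v)=g(Iu,v)$. Let $j$ be the rotation of $TL$
through a positive right angle. As $L$ is Lagrangian, $TX|_L$ is the
orthogonal sum of $TL$ and $I(TL)$, and along $L$ we can define
$$K(u+Iv)=ju-Ijv,\qquad u,v\in TL .$$
This endomorphism has square $-1$, is skew-adjoint and anticommutes with
$I$.

The skew-adjoint endomorphisms of $TX$ which anticommute with $I$ form a
vector bundle over $X$. In a unitary frame they are the maps
$(v_1,v_2)\mapsto c\,(-\bar v_2,\bar v_1)$ with $c\in\C$. Extend $K$ in
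any way to a smooth section of this bundle, and write $|K|=|c|$. Then
$K^2=-|K|^2$, with $|K|=1$ on $L$. From
$g(IKu,v)=-g(KIu,v)=g(Iu,Kv)$ we obtain
\begin{equation}\label{sym}
\omega(Ku,v)=\omega(u,Kv),\qquad\mbox{and so}\qquad\omega(v,Kv)=0 .
\end{equation}
Choose a smooth function $f\ge0$ on $X$ which vanishes exactly on $L$,
and set
$$J_s=\frac{(f+s)I+K}{\sqrt{(f+s)^2+|K|^2}},\qquad s\ge0 .$$
The denominator never vanishes, so this is a smooth family of
almost-complex structures. By (\ref{sym}),
$$\omega(v,J_sv)=\frac{(f+s)\,|v|^2}{\sqrt{(f+s)^2+|K|^2}} .$$
Thus $\omega$ tames $J_s$ for $s>0$, and it tames $J=J_0$ outside $L$.
Along $L$ we have $J=K$, so $L$, with its chosen orientation, is a
$J$-holomorphic sphere. As $J$ is homotopic to structures tamed by
$\omega$, its Chern class satisfies $c_1(A)=c_1(B)=2$.

\begin{lemma}\label{tame}
Some symplectic form on $X$ tames $J$.
\end{lemma}

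{\bf Proof} We first find a closed $2$-form $\eta$ which agrees with the
$2$-form $\gamma=g(K\cdot,\cdot)$ on $TX|_L$. Since
$\int_L\pr^*\sigma\neq0$, there are a constant $c$ and a $1$-form $\theta$
on $X$ such that $\gamma'=\gamma-c\,\pr^*\sigma-d\theta$ vanishes on $TL$.
In a chart where $L=\{y_1=y_2=0\}$ we can then write, at points of $L$,
$$\gamma'=dy_1\wedge\theta_1+dy_2\wedge\theta_2
=d(y_1\theta_1+y_2\theta_2)$$
for some $1$-forms $\theta_1$, $\theta_2$. The forms
$y_1\theta_1+y_2\theta_2$ are zero at points of $L$, so a partition of
unity combines them into a $1$-form $\theta'$ on $X$ with
$d\theta'=\gamma'$ on $TX|_L$. Take
$\eta=c\,\pr^*\sigma+d\theta+d\theta'$.

Along $L$ we have $\eta(v,Jv)=|v|^2$, so $\eta$ tames $J$ on an open
neighborhood $U$ of $L$. Also $\omega(v,Jv)\ge0$ everywhere, and $\omega$
tames $J$ on the compact set $X\setminus U$. For small $\epsilon>0$ the
closed form $\omega+\epsilon\eta$ therefore tames $J$ on $X$, and in
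particular is nondegenerate. \qed

\begin{lemma}\label{ruling}
There is a smooth $S^2$-bundle $\rho:X\to L$ with $\rho|_L=\mathrm{id}$
whose fibers are $J$-holomorphic spheres in the class $A$. It has local
trivializations which are holomorphic on each fiber.
\end{lemma}

{\bf Proof} Fix $m\in X$. By Theorem \ref{gromov}(i), for each $s>0$ a
$J_s$-holomorphic sphere in the class $A$ passes through $m$. Lemma
\ref{tame} allows us to apply Theorem \ref{compact} as $s\to0$. We obtain
nonconstant $J$-holomorphic spheres whose classes add up to $A$, one of
them through $m$.

Any of these spheres which lies in $L$ represents a positive multiple of
$[L]$ and has $\omega$-area $0$. Any other has positive $\omega$-area,
which is a multiple of $\pi$. The total area is $\pi$, so exactly one of
the spheres does not lie in $L$, and it is not a multiple cover. Its
class is $C=A-k[L]$, where $k\ge0$ is the total degree of the remaining
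spheres over $L$. We have $c_1(C)=2$, so Theorem \ref{four}(ii) gives
$$-2k-2k^2=C\cdot C\ge0 .$$
Hence $k=0$. So there is only one sphere, and since equality holds it is
embedded.

We have shown that the embedded $J$-holomorphic spheres in the class $A$
cover $X$. As $A\cdot A=0$ and $A\cdot L=1$, Theorem \ref{four}(i) shows
that they are pairwise disjoint and that each meets $L$ once,
transversally. Let $\rho$ send each sphere to this intersection point.
In a neighborhood $D\times S^2$ given by Theorem \ref{four}(iii), the
surface $L$ is the graph of a smooth map $D\to S^2$. This identifies $D$
with an open subset of $L$, and $\rho$ with the projection to $D$. \qed

\begin{lemma}\label{chart}
There is a diffeomorphism $\Phi$ of $X$, acting trivially on homology,
such that $\Phi(\AD)=L$ and $\tau=\Phi^*\omega$ satisfies conditions (a)
and (b) of Lemma \ref{dilate}.
\end{lemma}

{\bf Proof} Choose a biholomorphism $h:S^2\to(L,j)$ and let
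$F_x=\rho^{-1}(h(x))$. Each $F_x\setminus\{h(x)\}$ is biholomorphic to
$\C$ and so has a canonical affine structure. Local sections of $\rho$
disjoint from $L$ can therefore be combined by a partition of unity. This
gives points $\zeta(x)\in F_x\setminus\{h(x)\}$ depending smoothly on
$x\in S^2$.

Let $\iota$ be the antipodal map. For $u\in T_xS^2$ put
$\hat u=(u,d\iota\,u)\in T\AD$. Consider the two linear maps
\begin{align*}
T_{-x}S^2&\to T_x^*S^2, &
v&\mapsto\big(u\mapsto\omega(\hat u,(0,v))=\sigma(d\iota\,u,v)\big),\\
T_{h(x)}F_x&\to T_x^*S^2, &
v&\mapsto\big(u\mapsto\omega(dh\,u,v)\big).
\end{align*}
They are isomorphisms, because $\{x\}\times S^2$ and $F_x$ are transverse
to the Lagrangians $\AD$ and $L$ respectively. Both are complex linear
when $T_x^*S^2$ is given the complex structure $\xi\mapsto\xi\circ i$.
For the first this holds because $\iota$ is antiholomorphic, so that
$\sigma(d\iota(iu),v)=\sigma(d\iota\,u,iv)$. For the second it follows
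from (\ref{sym}), since $J=K$ along $L$. Hence there is a unique complex
linear isomorphism $\ell_x:T_{-x}S^2\to T_{h(x)}F_x$ with
\begin{equation}\label{match}
\omega(dh\,u,\ell_xv)=\omega(\hat u,(0,v))\qquad\mbox{for all }u,v.
\end{equation}

Let $\Phi_x:S^2\to F_x$ be the unique biholomorphism which takes $-x$ to
$h(x)$ with derivative $\ell_x$ and takes $x$ to $\zeta(x)$. In the
trivializations of Lemma \ref{ruling} it is a M\"obius transformation
depending smoothly on $x$. So $\Phi(x,y)=\Phi_x(y)$ is a diffeomorphism of
$X$, and $\Phi(x,-x)=h(x)$. It preserves the classes $A$ and $B-A$, and
hence acts trivially on homology.

We now check the two conditions. Condition (a) holds for $v$ tangent to
$\AD$ because both sides vanish, and for $v$ tangent to the fiber it is
(\ref{match}). Condition (b) holds because each $\Phi_x$ is
$J$-holomorphic and $\omega$ tames $J$ outside $L$. \qed

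\section{Conclusion of the proof}

Take $\Phi$ and $\tau=\Phi^*\omega$ from Lemma \ref{chart}. By Lemma
\ref{dilate} we can fix $\lambda$ so that the forms
$\tau_t=(1-t)\tau+t\omega_\lambda$ are symplectic for $0\le t\le1$. The
antidiagonal is Lagrangian for each of them.

Since $\Phi$ and $\delta_\lambda$ act trivially on homology,
$\omega_\lambda-\tau=d\theta$ for some $1$-form $\theta$. The restriction
of $\theta$ to the sphere $\AD$ is closed, hence exact. After subtracting
the differential of a function on $X$ we may assume that $\theta$
vanishes on $T\AD$. Define vector fields $V_t$ by
$\tau_t(V_t,\cdot)=-\theta$. Along $\AD$ the field $V_t$ is
$\tau_t$-orthogonal to $T\AD$, and so is tangent to $\AD$. Its flow
$\psi_t$ therefore preserves $\AD$, and
$$\frac{d}{dt}\psi_t^*\tau_t=\psi_t^*(d\theta-d\theta)=0 .$$
Thus $\psi_1^*\delta_\lambda^*\omega=\Phi^*\omega$, and
$$\phi=\delta_\lambda\circ\psi_1\circ\Phi^{-1}$$
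is a symplectomorphism of $(X,\omega)$ with $\phi(L)=\AD$. It acts
trivially on homology, so by Theorem \ref{gromov}(ii) it is Hamiltonian.
This proves Theorem \ref{main}. \qed

\end{document}
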